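\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\UU{{\mathcal U}}
\def\VV{{\mathcal V}}
\def\diam{\mathrm{diam}}

\title{Lipschitz extensors of sparse expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem of recognizing the dimension of a metric space from the way its maps to spheres extend. Brodskiy, Dydak, Higes and Mitra proved that a space of finite Nagata dimension has Nagata dimension at most $n$ if and only if $S^n$ is its Lipschitz extensor, and they asked whether finiteness is needed. We show that it is needed for every $n\ge 1$. There is a compact geodesic space of infinite Nagata dimension whose Lipschitz extensors include the circle, every complete quasiconvex space of finite Nagata dimension, and all the spaces $L_p$, $1\le p<\infty$. The example comes from an extension theorem for random cubic graphs, with constants independent of the number of vertices. As another application, we construct a complete separable geodesic space on which the two uniform dimensions of Isbell differ.
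\end{abstract}

\maketitle

\section{Introduction}

\textbf{Nagata dimension} was defined by P.~Assouad \cite{Assouad}. It is the version of covering dimension in which covers are required at every scale, with diameters of their elements proportional to the scale (see \ref{NagataDef}). Its importance comes largely from a theorem of Lang and Schlichenmaier \cite{LS}: if $\dim_{NA}(X)\le n$, then Lipschitz maps from subsets of $X$ to a complete, Lipschitz $(n-1)$-connected space extend over $X$, and the Lipschitz constant grows by a bounded factor. In particular, the sphere $S^n$ is a \textbf{Lipschitz extensor} of $X$.

For covering dimension, the extension of maps to $S^n$ characterizes spaces of dimension at most $n$. Brodskiy, Dydak, Higes and Mitra \cite[Theorem 4.1]{BDHM} proved the Lipschitz analog for spaces whose Nagata dimension is known to be finite. They posed the following problem \cite[Problem 4.3]{BDHM}.

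\begin{quote}
\emph{If $S^n$ is a Lipschitz extensor of a metric space $X$, does it follow that $\dim_{NA}(X)\le n$?}
\end{quote}

They showed that the answer is positive for $n=0$. We prove that it is negative for every $n\ge1$, even for compact geodesic spaces of covering dimension one (see \ref{Answer}). No larger supply of finite-dimensional targets helps. Our space has infinite Nagata dimension, yet every complete quasiconvex space of finite Nagata dimension is its Lipschitz extensor, and so is Hilbert space.

The starting point is an idea of Dydak and Mitra \cite{DM}. They translate the extension of slowly varying maps to $S^n$ into the refinement of covers that have only $n+2$ elements \cite[Proposition 5.1]{DM}; see \cite[Section 3]{BDHM} for an earlier Lipschitz form. Thus a sphere tests only covers with a bounded number of elements. On an expander, such a cover has an element that contains a fixed proportion of the vertices. If its Lebesgue number is large, some element contains nearly all of them. What remains of the graph is a small set, and in a random cubic graph small sets are almost forests.

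We carry out this argument at all scales at once. In \ref{LargeTheorem} we show that a Lipschitz map defined near half of the vertices of a random cubic graph extends, with bounded loss, into \emph{any} quasiconvex space. In \ref{MainTheorem} we remove the restriction on the domain, for all targets in which Lipschitz images of the graph are concentrated. Neither constant depends on the size of the graph.

There is a parallel question in the uniform category. Isbell \cite{Isbell1,Isbell2} defined the dimension $\delta d$ using finite uniform covers and the dimension $\Delta d$ using all uniform covers. They agree if $\Delta d$ is finite, and they can differ for general uniform spaces. We know of no earlier metrizable space on which they differ. In \ref{IsbellTheorem} we construct a complete separable geodesic space with $\delta d=1$ and $\Delta d=\infty$.

\subsection{Probabilistic approach to Lipschitz extension}

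The known general extension theorems with bounded loss rest on an assumption about the domain, such as Markov type $2$ in Ball \cite{Ball}, padded random partitions in Lee--Naor \cite{LN}, or finite Nagata dimension in \cite{LS}. Expanders are the standard examples for which these assumptions fail. The theorems that apply to all $N$-point spaces lose a factor of $O(\sqrt{\log N})$ for Hilbert targets \cite{JL} and $O(\log N/\log\log N)$ for Banach targets \cite{LN}. For random cubic graphs, \ref{Targets} replaces these factors by constants when the target is $L_p$, and it allows targets that are not contractible.

Several ingredients come from earlier work. Sparsity of small sets in random regular graphs was used to embed such sets in $L_1$ by Arora, Lov\'asz, Newman, Rabani, Rabinovich and Vempala \cite{ALN}. Mendel and Naor \cite{MN} combined it with expansion to prove nonlinear spectral gap inequalities, and theirs is the closest use of these two properties that we know. Dismantling a sparse graph by removing long threads is a standard device (see \cite{GGH}). We need a weighted form, in which the required length depends on the distance to a given set. Lemma \ref{Forest} is a form of the extension theorem for trees \cite{Mat1,LS}, and \ref{Concentration}(a) is a weak form of the Poincar\'e inequalities of Naor and Silberman \cite{NS}. We include short proofs of both.

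\section{Basic concepts}

\subsection{Lipschitz extensors}

\begin{Definition}
A metric space $Y$ is a \textbf{$C$-Lipschitz extensor} of a metric space $X$ if every $\lambda$-Lipschitz map $f\colon A\to Y$, $A\subset X$, has a $C\lambda$-Lipschitz extension $X\to Y$. It is a \textbf{Lipschitz extensor} of $X$ if this holds for some $C$.
\end{Definition}

This property does not change when the metric of $X$ is multiplied by a constant. If $Y$ is complete, it suffices to consider nonempty closed sets $A$.

\begin{Definition}
Let $q\ge1$. A metric space $Y$ is \textbf{$q$-quasiconvex} if any two points $y,y'$ are joined by a path $[0,1]\to Y$ with Lipschitz constant at most $q\cdot d(y,y')$.
\end{Definition}

Geodesic spaces are $1$-quasiconvex. The spheres $S^n$, $n\ge1$, are quasiconvex in the metric of $\mathbb R^{n+1}$.

\subsection{Covers and dimensions}

A cover is \textbf{$r$-Lebesgue} if every open ball of radius $r$ lies in one of its elements. It is \textbf{uniform} if it is $r$-Lebesgue for some $r>0$. Its \textbf{multiplicity} is the supremum of the numbers of its elements that have a common point. A family of sets is \textbf{$r$-disjoint} if distinct members are at distance at least $r$.

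\begin{Definition}\label{NagataDef}
A metric space $X$ has \textbf{Nagata dimension} at most $n$ (notation: $\dim_{NA}(X)\le n$), with constant $\gamma$, if for every $r>0$ it is covered by $n+1$ families, each of them $r$-disjoint and consisting of sets of diameter at most $\gamma r$.
\end{Definition}

Subsets of $\mathbb R^n$, compact Riemannian manifolds, and more generally doubling spaces have finite Nagata dimension. So do metric trees and Euclidean buildings \cite{LS}.

\begin{Definition}[\cite{Isbell2}]
Let $X$ be a metric space.
\begin{itemize}
\item[a.] $\delta d(X)\le n$ if every finite uniform cover of $X$ has a uniform refinement of multiplicity at most $n+1$.
\item[b.] $\Delta d(X)\le n$ if every uniform cover of $X$ has such a refinement.
\end{itemize}
\end{Definition}

\subsection{Graphs}

A finite connected graph $G$ is regarded as a compact geodesic space in which every edge has length $1$. Its vertex set is $V$, and $N=|V|$. For $W\subset V$ we write $e(W)$ for the number of edges with both ends in $W$. For an integer $t\ge0$ we write $W^{+t}$ for the set of vertices within distance $t$ of $W$. A graph is \textbf{cubic} if all its vertices have degree $3$. Logarithms are natural.

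\section{Sparse expanders}

In this section we collect the properties of random cubic graphs that will be used later.

\begin{Proposition}\label{Existence}
There is $h>0$ such that a uniformly random simple cubic graph on $N$ vertices, $N$ even, has the following properties with probability tending to $1$ as $N\to\infty$.
\begin{itemize}
\item[(E)] $|W^{+1}|\ge(1+h)|W|$ for every $W\subset V$ with $|W|\le N/2$.
\item[(S)] For every nonempty proper subset $W$ of $V$,
\[
e(W)-|W|\le \frac{10\,|W|}{\log(N/|W|)}.
\]
\end{itemize}
\end{Proposition}

\begin{proof}
Property (E) is classical \cite{Bol2}. For (S) we use the configuration model \cite{Bol1}: each vertex has three half-edges, and the $3N$ half-edges are paired uniformly at random. The result is a simple graph with probability bounded away from $0$, and conditioned on this it is uniformly distributed. So it suffices to prove (S) in this model.

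Put $s=|W|$. As $e(W)\le 3s/2$, the inequality is automatic for $s>N/3$. Suppose $s\le N/3$. Let $j$ be the least integer greater than $10s/\log(N/s)$, and put $m=s+j$. A violation of (S) means $e(W)\ge m$, so we may assume $m\le 3s/2$.

There are at most $8^s(3s)^m$ ways to choose $m$ disjoint pairs among the half-edges of $W$. Since $2m\le N$, all pairs of a given choice occur with probability at most $(2N)^{-m}$. Hence the expected number of violating sets of size $s$ is at most
\[
\Big(\frac{\mathrm eN}{s}\Big)^s8^s\Big(\frac{3s}{2N}\Big)^{m}
=(8\mathrm e)^s\Big(\frac32\Big)^m\Big(\frac sN\Big)^j\le 40^s\Big(\frac sN\Big)^j.
\]
Now $(s/N)^j$ is at most $\mathrm e^{-10s}$ and at most $s/N$, so it is at most $\mathrm e^{-5s}\sqrt{s/N}$. Since $40\,\mathrm e^{-5}<1/2$, the sum over $s$ is $O(N^{-1/2})$.
\end{proof}

We fix $h$ for the rest of the paper. Constants that depend only on $h$ are called absolute.

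\begin{Definition}
A \textbf{sparse expander} is a finite simple cubic graph satisfying (E) and (S).
\end{Definition}

By (E), a sparse expander is connected.

\begin{Lemma}\label{Growth}
Suppose $G$ is a sparse expander, $W\subset V$, and $t\ge0$ is an integer.
\begin{itemize}
\item[a.] If $|W^{+t}|\le N/2$, then $|W^{+t}|\ge(1+h)^t|W|$.
\item[b.] If $|W|\ge N/2$, then $|V\setminus W^{+t}|\le(1+h)^{-t}N/2$.
\end{itemize}
\end{Lemma}

\begin{proof}
For a), apply (E) $t$ times. For b), apply a) to the set $V\setminus W^{+t}$, whose $t$-neighborhood misses $W$.
\end{proof}

\begin{Definition}
Let $\kappa\ge1$. A metric space $Y$ is \textbf{$\kappa$-concentrating} if every $\lambda$-Lipschitz map from a sparse expander to $Y$ sends at least half of the vertices into one closed ball of radius $\kappa\lambda$.
\end{Definition}

\begin{Proposition}\label{Concentration}
A metric space $Y$ is $\kappa$-concentrating for some $\kappa$ in each of the following cases.
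\begin{itemize}
\item[a.] $\dim_{NA}(Y)\le n$ with constant $\gamma$. In this case one can take $\kappa=O((\gamma+1)\log(n+2))$.
\item[b.] $Y\subset L_p$, where $1\le p<\infty$. In this case $\kappa$ depends only on $p$.
\end{itemize}
\end{Proposition}

\begin{proof}
Let $g\colon G\to Y$ be $\lambda$-Lipschitz, $\lambda>0$.

a). Let $j$ be the least integer with $(1+h)^j\ge 3(n+1)$. Call $W\subset V$ heavy if $|W|\ge N/(3(n+1))$. By \ref{Growth}(a), a heavy set satisfies $|W^{+j}|>N/2$. Hence any two heavy sets are within distance $2j$ of each other.

Take the cover in \ref{NagataDef} for $r=(2j+1)\lambda$. One of its families contains the images of at least $N/(n+1)$ vertices. The preimages in $V$ of the members of that family are at mutual distances greater than $2j$. If none of them were heavy, we could group them into two heavy sets, which is impossible. So some heavy set $W$ has $\diam\, g(W)\le\gamma r$. Then $g(W^{+j})$ lies in a ball of radius $\gamma r+j\lambda$.

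b). By Matou\v sek's inequality \cite{Mat2}, there is a constant $C_p$, depending only on $p$ and $h$, such that every map $g\colon V\to L_p$ satisfies
\[
\frac1{N^2}\sum_{u,v\in V}\|g(u)-g(v)\|^p\le C_p^p\max_{uv\text{ an edge}}\|g(u)-g(v)\|^p.
\]
Choose $u$ for which the mean of $\|g(u)-g(v)\|^p$ over $v$ is at most $(C_p\lambda)^p$. At least half of the vertices are mapped within $2C_p\lambda$ of $g(u)$.
\end{proof}

\section{Extensions from large subsets}

Here the target is an arbitrary quasiconvex space. We first extend across forests. Then we show that the complement of a large set becomes a forest after we remove a few well separated points.

\begin{Lemma}\label{Forest}
Suppose $G$ is a finite connected graph and $B\subset G$ is a nonempty closed set that meets every cycle. If $Y$ is $q$-quasiconvex, then every $\lambda$-Lipschitz map $f\colon B\to Y$ has a $23q\lambda$-Lipschitz extension $g\colon G\to Y$.
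\end{Lemma}

\begin{proof}
For $x\in G$ put $r(x)=d(x,B)$, choose a nearest point $b(x)\in B$, and put $\pi(x)=f(b(x))$. For each ordered pair $y,y'\in Y$ fix a $q\,d(y,y')$-Lipschitz path $\sigma_{y,y'}\colon[0,1]\to Y$ from $y$ to $y'$.

Let $T$ be a component of $G\setminus B$. It contains no cycle, so any two of its points are joined by a unique arc in $T$. Choose $o\in T$ and define
\[
\tau(x)=\int_{[o,x]}\frac{ds}{r},\qquad x\in T,
\]
where $ds$ is arc length. For an integer $k$ with $0\le k\le\tau(x)$, let $x_k$ be the point of $[o,x]$ at which $\tau=k$. Put $x_{-1}=o$. Define
\[
g(x)=\sigma_{\pi(x_{k-1}),\pi(x_k)}(\tau(x)-k),\qquad k=\lfloor\tau(x)\rfloor.
\]
The formulas for consecutive values of $k$ agree where $\tau$ is an integer, so $g$ is continuous on $T$.

The function $r$ is $1$-Lipschitz, so along $[o,x]$ the function $\log r$ is $1$-Lipschitz in the parameter $\tau$. On the subarc $[x_{k-1},x]$ that parameter changes by at most $2$. Therefore $r\le\mathrm e^2r(x)$ on this subarc, and its length is at most $\mathrm e^2r(x)$. For any two of its points $x',x''$ we get
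\begin{equation}\label{Near}
d(\pi(x'),\pi(x''))\le\lambda\big(r(x')+d(x',x'')+r(x'')\big)\le 23\lambda r(x).
\end{equation}

Since $\tau$ changes at rate $1/r(x)$ at $x$, \eqref{Near} shows that $g$ has speed at most $23q\lambda$ along every arc issuing from $o$. Any arc in $T$ is a union of at most two subarcs of such arcs, so the same bound holds along it. Also \eqref{Near} gives $d(g(x),\pi(x))\le23(q+1)\lambda r(x)$.

Do this on every component, and put $g=f$ on $B$. For $b\in B$ we have $r(x)\le d(x,b)$ and $d(\pi(x),f(b))\le2\lambda d(x,b)$, so $g$ is continuous at $b$. Now consider a geodesic in $G$. If it misses $B$, it is an arc in one component. Otherwise, split it at its first and last points in $B$, and use the Lipschitz bound of $f$ between these two points. In both cases the images of its ends are at distance at most $23q\lambda$ times its length.
\end{proof}

\begin{Definition}
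Let $s\ge1$ be an integer. A closed subset $A$ of a sparse expander is \textbf{$s$-large} if at least half of the vertices are within distance $s$ of $A$.
\end{Definition}

\begin{Proposition}\label{Cuts}
Suppose $A$ is an $s$-large subset of a sparse expander $G$. There is a finite set $M\subset G$ that meets every cycle and satisfies
\[
1+d(p,A)\le C_1s\cdot d(p,p')
\]
for all distinct $p,p'\in M$. Here $C_1$ is an absolute constant.
\end{Proposition}

\begin{proof}
For $v\in V$ put $\rho(v)=1+\lfloor d(v,A)\rfloor$. The values of $\rho$ at adjacent vertices differ by at most $1$. For integers $t\ge1$ let $V_t=\{v\in V\mid\rho(v)\ge t\}$. Define
\[
K=s+2+\frac{20}{\log(1+h)},\qquad c=\frac1{96(4K+6)}.
\]
The \emph{weight} of a path is the integral of $1/(1+d(x,A))$ along it with respect to arc length.

\textbf{Step 1}: for all $t\ge1$ and $W\subset V_t$,
\begin{equation}\label{Sparse}
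e(W)-|W|\le K|W|/t.
\end{equation}

If $t<2s+4$, this follows from $e(W)\le3|W|/2$. Suppose $t\ge2s+4$ and $W\ne\emptyset$. Let $P$ be the set of vertices within distance $s$ of $A$. The set $V_t$ misses $P^{+(t-s-2)}$, so \ref{Growth}(b) gives $|V_t|\le(1+h)^{-t/2}N$. Thus $\log(N/|W|)\ge\frac t2\log(1+h)$, and \eqref{Sparse} follows from (S).

\textbf{Step 2}: let $F$ be a nonempty subgraph of $G$ in which all degrees are $2$ or $3$ and no component is a cycle. A \emph{thread} of $F$ is a path whose ends have degree $3$ in $F$ and whose interior vertices have degree $2$ in $F$; the ends may coincide. We claim that some thread has weight at least $2c$.

Let $T$ be the set of vertices of degree $3$ in $F$. Put $W_t=V(F)\cap V_t$, and let $n_t$ be the number of vertices of $F$ with $\rho=t$. If an edge of $F$ has exactly one end in $W_t$, then $\rho=t$ at that end. Adding the degrees in $F$ of the vertices of $W_t$, we obtain
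\[
2|W_t|+|T\cap V_t|\le2e(W_t)+3n_t.
\]
By \eqref{Sparse}, $t\,|T\cap V_t|\le2K|W_t|+3tn_t$. Summing over $t\ge1$ gives
\begin{equation}\label{Moment}
\sum_{v\in T}\rho(v)^2\le(4K+6)\sum_{u\in V(F)}\rho(u).
\end{equation}

Suppose all threads have weight less than $2c$. Consider a thread of length $\ell$ with an end $v$. As $1+d(v,A)\le2\rho(v)$, its weight is at least $\log(1+\ell/(2\rho(v)))$. Hence
\[
\ell<2\rho(v)(\mathrm e^{2c}-1)\le8c\rho(v)\le\rho(v).
\]
The thread has at most $2\ell$ vertices, and $\rho\le2\rho(v)$ at each of them. So the sum of $\rho$ over its vertices is less than $32c\rho(v)^2$. The threads cover $F$, and each $v\in T$ is an end of at most three of them. Therefore
\[
\sum_{u\in V(F)}\rho(u)<96c\sum_{v\in T}\rho(v)^2.
\]
This contradicts \eqref{Moment} and the choice of $c$.

\textbf{Step 3}: every subgraph $F$ of $G$ has a finite subset $M$ that meets all cycles of $F$, such that every arc in $F$ joining two distinct points of $M$ has weight at least $c$.

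We use induction on the number of edges and discard isolated vertices. If there are no edges, take $M=\emptyset$. If some vertex has degree $1$, delete it together with its edge. The set $M$ for the smaller graph works for $F$. If some component is a cycle, take one point of that cycle together with the set $M$ for the other components.

In the remaining case, Step 2 gives a thread $\theta$ of weight at least $2c$. Let $F'$ be $F$ without the interior of $\theta$, and let $M'$ be the set for $F'$. Put $M=M'\cup\{p\}$, where $p$ divides $\theta$ into two parts of equal weight. A cycle of $F$ either lies in $F'$ or contains $\theta$, so it meets $M$. An arc from $p$ to $M'$ contains one half of $\theta$. An arc between two points of $M'$ either lies in $F'$ or contains all of $\theta$. In each case its weight is at least $c$.

\textbf{Step 4}: apply Step 3 to $F=G$. Let $p,p'\in M$ be distinct, and put $D=1+d(p,A)$. If $d(p,p')\le D/2$, then a geodesic from $p$ to $p'$ has weight at most $2d(p,p')/D$, so $d(p,p')\ge cD/2$. The last inequality is also true if $d(p,p')>D/2$. Finally, $2/c\le C_1s$ for an absolute constant $C_1$.
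\end{proof}

\begin{Theorem}\label{LargeTheorem}
There is an absolute constant $C_0\ge1$ with the following property. If $A$ is an $s$-large subset of a sparse expander $G$ and $Y$ is $q$-quasiconvex, then every $\lambda$-Lipschitz map $f\colon A\to Y$ has a $C_0sq\lambda$-Lipschitz extension $G\to Y$.
\end{Theorem}

\begin{proof}
Take $M$ from \ref{Cuts}. For $p\in M$ choose a nearest point $a(p)\in A$, and put $f(p)=f(a(p))$. If $a\in A$, then $d(a(p),a)\le2d(p,a)$. If $p,p'\in M$ are distinct, then
\[
d(a(p),a(p'))\le d(p,A)+d(p,p')+d(p',A)\le(1+2C_1s)\,d(p,p').
\]
So $f$ is $(2+2C_1s)\lambda$-Lipschitz on $A\cup M$. Apply \ref{Forest} with $B=A\cup M$.
\end{proof}

\section{Lipschitz extensors of sparse expanders}

We now pass to arbitrary subsets. Concentration will provide a single point of the target that can serve as the value of the extension at half of the vertices. This enlarges the domain to a set to which \ref{LargeTheorem} applies.

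\begin{Theorem}\label{MainTheorem}
There is an absolute constant $C$ such that every complete, $q$-quasiconvex, $\kappa$-concentrating metric space $Y$ is a $Cq^2\kappa$-Lipschitz extensor of every sparse expander.
\end{Theorem}

\begin{proof}
Let $A$ be a nonempty closed subset of a sparse expander $G$, and let $f\colon A\to Y$ be $\lambda$-Lipschitz. The hypotheses on $Y$ are invariant under rescaling, so we may assume $\lambda=1$. Let $t_0$ be the least integer with $(1+h)^{t_0}\ge3$. Let $t$ be the least positive integer for which $A$ is $t$-large.

\textbf{Case 1}: $t\le2t_0+2$. The extension is given by \ref{LargeTheorem}.

\textbf{Case 2}: $t>2t_0+2$. Each of the sets
\[
P=\{v\in V\mid d(v,A)\le t\},\qquad P'=\{v\in V\mid d(v,A)>t-1\}
\]
has at least $N/2$ elements. For $u\in P$ choose a nearest point $a(u)\in A$. If $u,v\in P$ are distinct, then
\[
d(a(u),a(v))\le2t+d(u,v)\le3t\,d(u,v).
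\]
Thus $u\mapsto f(a(u))$ is $3t$-Lipschitz on the $1$-large set $P$. By \ref{LargeTheorem} it extends to a $\Lambda t$-Lipschitz map $g\colon G\to Y$, where $\Lambda=3C_0q$. Since $Y$ is $\kappa$-concentrating, there is $y_0\in Y$ such that the set
\[
Q=\{v\in V\mid d(g(v),y_0)\le\kappa\Lambda t\}
\]
has at least $N/2$ elements.

Put $B=P^{+t_0}\cap(P')^{+t_0}\cap Q^{+t_0}$. By \ref{Growth}(b), each of these three sets misses at most $N/6$ vertices, so $|B|\ge N/2$. Every $b\in B$ satisfies
\[
d(b,A)>t-1-t_0\ge t/2.
\]
In particular $B\cap A=\emptyset$. Extend $f$ over $A\cup B$ by sending $B$ to $y_0$.

To estimate the Lipschitz constant, take $b\in B$ and $a\in A$. Choose $u\in P$ and $v\in Q$ within distance $t_0$ of $b$. Since $g(u)=f(a(u))$,
\begin{align*}
d(y_0,f(a))&\le d(y_0,g(v))+d(g(v),g(u))+d(a(u),a)\\
&\le\kappa\Lambda t+2t_0\Lambda t+t+t_0+d(b,a)\\
&\le\big(2(\kappa+2t_0)\Lambda+5\big)\,d(b,a).
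\end{align*}
The last line uses $t_0\le t\le2d(b,a)$. So the extended map is $C'q\kappa$-Lipschitz for an absolute constant $C'$. The set $A\cup B$ is $1$-large, and a second application of \ref{LargeTheorem} finishes the proof.
\end{proof}

Combining \ref{MainTheorem} with \ref{Concentration}, we obtain the following.

\begin{Corollary}\label{Targets}
Suppose $Y$ is a complete quasiconvex metric space that satisfies one of the conditions:
\begin{itemize}
\item[a.] $\dim_{NA}(Y)<\infty$,
\item[b.] $Y\subset L_p$ for some $1\le p<\infty$.
\end{itemize}
Then there is a constant $C_Y$ such that $Y$ is a $C_Y$-Lipschitz extensor of every sparse expander.
\end{Corollary}

Case a) includes the spheres $S^n$ for $n\ge1$, all compact connected Riemannian manifolds, and all finite connected polyhedra. Case b) includes Hilbert space and its unit sphere.

\section{Lipschitz extensors and Nagata dimension}

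Using \ref{Existence}, fix sparse expanders $G_1,G_2,\dots$ such that $G_i$ has $N_i\ge6\cdot2^i$ vertices. Let $\epsilon=(\epsilon_i)$ be a sequence of positive numbers. Multiply the metric of $G_i$ by $\epsilon_i$, choose a vertex in each $G_i$, and identify all the chosen vertices to one point $o$. With the path metric, the result is the \textbf{wedge} $X_\epsilon$.

The space $X_\epsilon$ is complete, separable and geodesic, and it contains each rescaled $G_i$ isometrically. Its covering dimension is $1$ by the countable sum theorem. It is compact if $\epsilon_i\,\diam(G_i)\to0$.

\begin{Theorem}\label{Wedge}
For every sequence $\epsilon$ the following hold.
\begin{itemize}
\item[a.] Every space $Y$ as in \ref{Targets} is a Lipschitz extensor of $X_\epsilon$.
\item[b.] $\dim_{NA}(X_\epsilon)=\infty$.
\end{itemize}
\end{Theorem}

\begin{proof}
a). Let $A\subset X_\epsilon$ be nonempty and closed, and let $f\colon A\to Y$ be $\lambda$-Lipschitz. If $o\notin A$, choose $a_0\in A$ with $d(o,a_0)\le2d(o,A)$ and put $f(o)=f(a_0)$. Since $d(a_0,a)\le3d(o,a)$ for $a\in A$, the map $f$ is $3\lambda$-Lipschitz on $A\cup\{o\}$. Extend it over each $G_i$ by \ref{Targets}. Geodesics between different graphs pass through $o$, so the resulting map is $3C_Y\lambda$-Lipschitz.

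b). Otherwise $X_\epsilon$ is $\kappa$-concentrating for some $\kappa$, by \ref{Concentration}(a). Apply this to the $\epsilon_i$-Lipschitz inclusion $G_i\to X_\epsilon$. We find a set of at least $N_i/2$ vertices whose diameter in the original metric of $G_i$ is at most $2\kappa$. In a cubic graph, the size of such a set is bounded in terms of $\kappa$. This contradicts $N_i\to\infty$.
\end{proof}

Taking $\epsilon_i=2^{-i}/\diam(G_i)$ solves Problem 4.3 of \cite{BDHM}.

\begin{Corollary}\label{Answer}
There is a compact geodesic metric space $X$ of covering dimension $1$ such that $S^n$ is a Lipschitz extensor of $X$ for every $n\ge1$, and $\dim_{NA}(X)=\infty$.
\end{Corollary}

\begin{Remark}
The proof of \ref{Wedge}(b) uses covers only at the scales $r=(2j+1)\epsilon_i$, where $j$ depends on the supposed dimension. Therefore $X_\epsilon$ has infinite capacity dimension if $\epsilon_i\to0$, and infinite asymptotic Nagata dimension if $\epsilon_i\to\infty$. These are the versions of \ref{NagataDef} for small and for large $r$. So finiteness is also needed in both parts of \cite[Theorem 4.2]{BDHM}.
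\end{Remark}

\section{Connections to uniform dimension}

To compute $\delta d$ we return from maps to covers. We push a partition of unity off the interiors of simplices, as in the proof of \cite[Theorem 4.1]{BDHM}. The boundary $\partial\Delta^j$ of the standard simplex carries the $l_1$-metric. For $j\ge2$ it is compact, quasiconvex and of finite Nagata dimension.

\begin{Proposition}\label{Shrinking}
Suppose $X$ is a geodesic space and $\partial\Delta^j$ is a Lipschitz extensor of $X$ for every $j\ge2$. For each $k$ there is $c_k>0$ such that every $L$-Lebesgue cover $\{U_1,\dots,U_k\}$ of $X$, $L>0$, has a $c_kL$-Lebesgue refinement of multiplicity at most $2$.
\end{Proposition}

\begin{proof}
We may assume $k\ge3$. Put $f_i(x)=\min\{L,d(x,X\setminus U_i)\}$, with $f_i=L$ if $U_i=X$. Then $\sum_if_i\ge L$, so the functions $\phi_i=f_i/\sum_lf_l$ define a $(2k/L)$-Lipschitz map $\phi\colon X\to\Delta^{k-1}$. Call a map $\psi\colon X\to\Delta^{k-1}$ \emph{subordinate} if $\psi_i(x)>0$ implies $x\in U_i$. The map $\phi$ is subordinate.

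Suppose $\psi$ is subordinate and $\lambda$-Lipschitz, and its image lies in the $j$-skeleton, where $j\ge2$. For each $j$-face $\sigma$, extend $\psi|\psi^{-1}(\partial\sigma)$ to a $C_j\lambda$-Lipschitz map $\psi_\sigma\colon X\to\partial\sigma$. Here $C_j$ is the extension constant of $\partial\Delta^j$, and $\psi_\sigma$ is taken constant if $\psi^{-1}(\partial\sigma)$ is empty. Define $\psi'=\psi_\sigma$ on $\psi^{-1}(\sigma)$.

These definitions agree on overlaps, where they all equal $\psi$. The finitely many closed sets $\psi^{-1}(\sigma)$ cover the geodesic space $X$, so $\psi'$ is $C_j\lambda$-Lipschitz. Its image lies in the $(j-1)$-skeleton. It is subordinate: if $\psi'(x)\ne\psi(x)$, then $\psi(x)$ is interior to a face $\sigma$ that contains $\psi'(x)$.

Starting with $\phi$, after $k-2$ steps we get a subordinate map $\psi$ into the $1$-skeleton. It is $(K/L)$-Lipschitz, where $K$ depends only on $k$ and $X$. The sets $\{\psi_i>0\}\subset U_i$ form a cover of multiplicity at most $2$. For every $x$ some $\psi_i(x)$ is at least $1/2$, so this cover is $(L/2K)$-Lebesgue.
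\end{proof}

\begin{Theorem}\label{IsbellTheorem}
Let $X=X_\epsilon$ with $\epsilon_i=1/i$. Then $X$ is a complete separable geodesic space with $\delta d(X)=1$ and $\Delta d(X)=\infty$.
\end{Theorem}

\begin{proof}
By \ref{Wedge}(a) and \ref{Shrinking}, $\delta d(X)\le1$. For distinct points $x,y$, the cover $\{X\setminus\{x\},X\setminus\{y\}\}$ is uniform. A uniform refinement of multiplicity $1$ would split $X$ into disjoint proper open sets. Since $X$ is connected, $\delta d(X)=1$.

Let $\UU$ be the cover of $X$ by all open balls of radius $1/2$. Suppose it has an $r$-Lebesgue refinement $\VV$ of multiplicity at most $k$, where $r>0$. Choose an integer $t$ with $(1+h)^t>k$, and then choose $i>t/r$. Let $V$ be the vertex set of $G_i$. We take neighborhoods in the original metric of $G_i$.

For $U\in\VV$ the set $U\cap V$ has diameter at most $i$ in that metric. Hence it has at most $3\cdot2^i\le N_i/2$ elements. Put
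\[
W_U=\{v\in V\mid\{v\}^{+t}\subset U\}.
\]
Since $t/i<r$, the sets $W_U$ cover $V$. Since $W_U^{+t}\subset U\cap V$, Lemma \ref{Growth}(a) gives
\[
kN_i\ge\sum_{U\in\VV}|U\cap V|\ge(1+h)^t\sum_{U\in\VV}|W_U|\ge(1+h)^tN_i.
\]
This contradicts the choice of $t$. Therefore $\Delta d(X)=\infty$.
\end{proof}

\end{document}
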